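# Nested motifs and ordering transitions of statistically interacting particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ising chain with nearest- and next-nearest-neighbor coupling is known to be an ideal gas of a few particle species with a generalized Pauli principle. We extend this equivalence to chains with nested interactions of unbounded range, for periodic pseudo-vacua of any period and at all temperatures. We then derive restrictions that hold for every gas with finitely many species and bounded densities, whatever its statistical interaction. Its specific heat can jump but cannot diverge. A continuous transition out of a frozen phase always has order $2^k$, with $k$ an integer. Each such order occurs in an explicit chain, and the least number of species that produces it is exactly $k+1$. In particular, no such gas reproduces the square-lattice Ising model near its critical point.

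## 1. Introduction

A strongly coupled system becomes tractable once its states can be relabeled by particles whose energies add. The coupling then survives only in the counting of states. In Haldane's generalized Pauli principle [1], each added particle changes the number of slots available to every species by a fixed amount.

For $M$ species with densities $x_m$ per site, the densities of empty slots and the entropy per site, in units of $k_B$, are

$$
y_m=\bar A_m-\sum_{m'}g_{mm'}x_{m'},\qquad s(x)=\sum_m h(x_m,y_m), \tag{1}
$$

where $h(x,y)=(x+y)\ln(x+y)-x\ln x-y\ln y$. Equilibrium is determined by [2]

$$
p(K)=\max_{x\in P}\,[s(x)-K\cdot x],\qquad K_m=\frac{\epsilon_m}{k_BT}, \tag{2}
$$

where $P=\{x: x_m\ge0,\ y_m\ge0\text{ for all }m\}$. We speak of a *finite gas* if $M$ is finite and $P$ is nonempty and bounded. The $\bar A_m$, $g_{mm'}$ and $\epsilon_m$ may be any real numbers.

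Lu, Liu, Müller and Karbach [3] represented the spin-1/2 Ising chain with couplings of range two as a finite gas, from pseudo-vacua of periods one, two and four. Related constructions exist for higher spins [4,5], lattice gases [6] and polymers [7,8]. The sharp coil–helix transitions of [7] arise in limits of the model parameters. Two questions suggest themselves. How far beyond short-range chains does the description reach? And which phase transitions can it contain?

For the first question we consider a ring of $N$ site variables $\sigma_l$ from a finite alphabet. Each letter is *neutral*, *opening* or *closing*. A microstate has equally many opening and closing letters, and these are paired like parentheses. The Hamiltonian is

$$
\mathcal H=\sum_l U(\omega_l,\chi_l)+\sum_{\text{pairs }(l,l')}V(\omega_l,\omega_{l'}),\qquad
\omega_l=(\sigma_{l-R},\dots,\sigma_{l+R}). \tag{3}
$$

Here $R\ge1$, and $\chi_l\in\{0,1\}$ records whether a pair spans the bond $(l-1,l)$. The real functions $U$ and $V$ are arbitrary. Paired sites can be any distance apart, as in models of wetting or RNA secondary structure. The chain of [3] is a special case with two neutral letters. We assume that there is a neutral letter, together with a second one or with an opening and a closing letter.

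Section 2 shows that every chain (3) is a finite gas. Section 3 establishes the restrictions obeyed by all finite gases. Section 4 constructs transitions of every order $2^k$ with the least possible number of species. Section 5 states what remains open.

Several ingredients are classical. The count in section 2 rests on Good's inversion formula [9] and the enumeration of multitype forests [10]. For finite range it amounts to Whittle's count of Markov sequences [11]. Powers of two occur in error bounds for convex quadratic and semidefinite systems [12,13], and we borrow the idea of facial reduction from that field.

The closest result on exponents is that of Banderier and Drmota [14]. They proved that context-free generating functions, at fixed weights, have dyadic singularities in the length variable. Our theorem concerns the dependence of the free energy on the weights. It holds for arbitrary real $g_{mm'}$, with no grammar assumed. To our knowledge, theorem 2 and the exact species count in theorem 3 are new.

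## 2. Slots, motifs, multiplicities

A *motif system* consists of finitely many slot types $a=0,1,\dots$ and finitely many motifs $r$. Motif $r$ fills a slot of one type $a(r)$, covers $\lambda_r\ge1$ sites and has energy $e_r$. It opens an ordered list of new slots, $c_{rb}$ of which have type $b\neq0$.

A *block* is a finite, complete filling of a slot of type 0. A microstate is a cyclic sequence of blocks on a ring of $N$ labeled sites. We assume that every motif occurs in some block and that type 0 has at least two motifs.

For each type we select one motif as the *default*, such that repeated filling by defaults terminates. The first motif of a shortest filling is always a possible choice. The default block covers $n_{\rm pv}$ sites, and its repetition is the pseudo-vacuum. All other motifs are particles, labeled $m=1,\dots,M$.

**Theorem 1.** *Every motif system has specifications $\alpha_m,\epsilon_m,\bar A_m,g_{mm'}$, of which only the $\epsilon_m$ depend on the motif energies, with the following properties. Put*

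$$
Y_m=N\bar A_m-\sum_{m'}g_{mm'}N_{m'},\qquad N^{(\alpha)}=\sum_m\alpha_mN_m .
$$

*Suppose that all $Y_m\ge0$ and that $N-N^{(\alpha)}$ is a positive multiple of $n_{\rm pv}$. Then the microstates with particle content $\{N_m\}$ have energy $E_{\rm pv}+\sum_m\epsilon_mN_m$, and their number is*

$$
W=\frac{n_{\rm pv}N}{N-N^{(\alpha)}}\;D\;\prod_{m=1}^M\binom{Y_m+N_m}{N_m}, \tag{4}
$$

*where $D$ is the determinant (7). No other particle contents occur.*

*The specifications define a finite gas, and the free energy per site tends to $E_{\rm pv}/N-k_BT\,p(K)$ as $N\to\infty$ through multiples of $n_{\rm pv}$. Every chain (3) has the free energy of such a system, with any periodic sequence of neutral letters as pseudo-vacuum.*

### 2.1. Specifications

Let $\hat\lambda_a$ and $\hat e_a$ be the size and energy of the complete default filling of type $a$, so that $\hat\lambda_0=n_{\rm pv}$. Define

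$$
\alpha_r=\lambda_r+\sum_bc_{rb}\hat\lambda_b-\hat\lambda_{a(r)},\qquad
\epsilon_r=e_r+\sum_bc_{rb}\hat e_b-\hat e_{a(r)}-\frac{\alpha_r\hat e_0}{n_{\rm pv}}. \tag{5}
$$

Both quantities vanish for defaults.

Let motif $r$ occur $\nu_r$ times, and let $n_a=\sum_{a(r)=a}\nu_r$. Every opened slot is filled, so

$$
n_b=\sum_r\nu_rc_{rb}\qquad(b\ne0). \tag{6}
$$

Summing (5) with weights $\nu_r$ and using (6) gives

$$
N=n_{\rm pv}n_0+N^{(\alpha)},\qquad E=\frac{N\hat e_0}{n_{\rm pv}}+\sum_m\epsilon_mN_m .
$$

The types can be ordered so that defaults open only later types. Equations (6) therefore determine all $n_b$ and $\nu_r$ recursively, as linear forms in $N$ and the $N_m$. We define $\bar A_m$ and $g_{mm'}$ by

$$
Y_m=n_{a(m)}-\sum_{m'\le m,\ a(m')=a(m)}N_{m'} .
$$

The conditions $N_m,Y_m\ge0$ are equivalent to $\nu_r\ge0$ for all $r$. Indeed, for a type with particles, the last $Y_m$ is the number of defaults and the other $Y_m$ are no smaller. For a type without particles, nonnegativity follows recursively from (6). Since $\sum_r\nu_r\lambda_r=N$, the polytope $P$ is bounded.

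### 2.2. Multiplicity

Drop the types with $n_a=0$ and the unused motifs. Give motif $r$ a weight $z_r$ and set

$$
\varphi_a(u)=\sum_{a(r)=a}z_r\prod_bu_b^{c_{rb}} .
$$

For $a\ne0$, the fillings of type $a$ are generated by the solution of $u_a=\xi_a\varphi_a(u)$. Good's formula [9] states that

$$
[\xi^n]\,\Phi(u)=[u^n]\,\Phi(u)\prod_{a\ne0}\varphi_a^{n_a}\,
\det\Big(\delta_{ab}-\frac{u_b\,\partial_b\varphi_a}{\varphi_a}\Big)_{a,b\ne0}.
$$

Its hypothesis $\varphi_a(0)\neq0$ is met by adding a constant to $\varphi_a$. For $n_a\ge1$ both sides are polynomials in that constant, which can then be set to zero.

Take $\Phi=\varphi_0^{n_0}$. Row $a$ of the determinant, multiplied by $\varphi_a^{n_a}$, equals $(\delta_{ab}-n_a^{-1}u_b\partial_b)\varphi_a^{n_a}$. Extracting the coefficient of $\prod_r z_r^{\nu_r}$ shows that the number of linear sequences of $n_0$ blocks is $D\prod_an_a!/\prod_r\nu_r!$, where

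$$
D=\det\Big(\delta_{ab}-\frac{\kappa_{ab}}{n_a}\Big)_{a,b\ne0},\qquad
\kappa_{ab}=\sum_{a(r)=a}\nu_rc_{rb}. \tag{7}
$$

The multinomial coefficients factor into the binomials of (4). A ring with one marked block is the same as a linear sequence with a chosen starting site. This supplies the factor $N/n_0$ and proves (4).

As a check, let type 0 have the default $\uparrow$ and a host $\downarrow$ that opens a slot of type 1. Let type 1 have the default $\uparrow$ and a tag $\downarrow$ that opens another slot of type 1. Then $D=N_H/(N_H+N_T)$, and for $N_H\ge1$

$$
W=\frac{N}{N-N_H-N_T}\binom{N-N_H-N_T}{N_H}\binom{N_H+N_T-1}{N_T}.
$$

This is the host–tag multiplicity of [3].

### 2.3. Free energy

By (6), $n_b=\sum_a\kappa_{ab}$, with $a=0$ included in the sum. The directed matrix-tree theorem then gives

$$
D\prod_{b\ne0}n_b=\sum_{\text{trees}}\ \prod_{b\neq0}\kappa_{\mathrm{parent}(b),\,b},
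$$

where the sum runs over spanning trees on the types, directed away from type 0. Hence $0\le D\le1$. If all $\nu_r>0$, at least one tree contributes, so $D\ge\prod_b n_b^{-1}$.

Each binomial in (4) lies between $e^{h(N_m,Y_m)}/(N+1)$ and $e^{h(N_m,Y_m)}$. There are at most $(N+1)^M$ particle contents. Therefore

$$
\limsup_{N\to\infty}N^{-1}\ln\sum_{\{N_m\}} We^{-\sum_m K_mN_m}\le p(K).
$$

Points of $P$ with all $\nu_r>0$ exist, since blocks containing all motifs can be concatenated. By convexity they are dense in $P$. Approximate such a point with $N$ and all $N_m$ multiples of $n_{\rm pv}$. The lower bounds on $D$ and on the binomials give $\ln W=Ns(x)+o(N)$. Continuity of $s$ yields the reverse inequality for the lower limit.

### 2.4. Paired sites

For the chain (3), enlarge $R$ until the $n_{\rm pv}$ windows of the chosen pseudo-vacuum are distinct. Fix one of them, $\omega_*$. A *marker* is a site with window $\omega_*$ that lies outside all pairs. We use two kinds of slots.

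- A slot $[\omega]$ follows a site with window $\omega$ when no pair is open. Its filling runs through the next marker.
- A slot $[\omega,\omega_o,\omega_c]$ follows a site with window $\omega$ when the innermost open pair began at a window $\omega_o$. Its filling runs through the closing site of that pair, which has window $\omega_c$.

Each motif writes one site, whose window $\omega'$ must overlap $\omega$ consistently. It carries the energy $U(\omega',\chi)$, with $\chi$ fixed by the kind of slot. What it opens depends on the central letter of $\omega'$.

- A neutral letter reopens the current slot, with $\omega$ replaced by $\omega'$.
- An opening letter opens $[\omega',\omega',\omega'']$, followed by the current slot with $\omega$ replaced by $\omega''$. There is one motif for each $\omega''$.
- A closing letter is allowed only in a slot of the second kind with $\omega_c=\omega'$. It opens nothing and adds the energy $V(\omega_o,\omega_c)$.

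Type 0 is $[\omega_*]$. Whenever a motif would open this slot, the block ends instead. Motifs that occur in no block are discarded.

For a vacuum window $\omega$, the default of $[\omega]$ continues the pseudo-vacuum. For every other type it begins a shortest filling. Default filling terminates, because it either shortens the shortest filling or runs along the pseudo-vacuum to a marker.

Cutting after each marker identifies the microstates that contain a marker with cyclic sequences of blocks, and it preserves energies. Thus (4) counts these microstates exactly.

Every microstate has a bond spanned by no pair, namely one where the running difference of opening and closing letters is minimal. Inserting a sufficiently long vacuum segment there, of fixed length $N'$ divisible by $n_{\rm pv}$, creates a marker at bounded energy cost. Consequently

$$
Z^{\rm marked}_N\le Z_N\le CN\,Z^{\rm marked}_{N+N'}
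$$

with $C$ independent of $N$. This completes the proof of theorem 1.

## 3. Summits of entropy landscapes

We now consider an arbitrary finite gas. Fix $K$ and a direction $v\in\mathbb R^M$. A change of temperature, or of a field on which the energies depend linearly, moves $K$ along such a line.

Let $F$ be the set of maximizers in (2), and define

$$
p_1=\max_{F}(-v\cdot x),\qquad L(x)=-v\cdot x-p_1,\qquad \Delta(x)=p(K)-s(x)+K\cdot x\ge0 .
$$

Then

$$
p(K+tv)=p(K)+p_1t+\psi(t),\qquad \psi(t)=\max_{x\in P}\,[tL(x)-\Delta(x)]\ge0. \tag{8}
$$

We say that the line *leaves a frozen phase continuously* if $\psi(t)=0$ for small $t<0$ and $\psi(t)>0$ for $t>0$. In the frozen phase the conjugate density $v\cdot x$ is constant.

**Theorem 2.** *For every finite gas and all $K$ and $v$, the following hold as $t\to0^+$.*

1. *$\psi(t)=ct^2+O(t^3)$ for some finite $c\ge0$.*
2. *Either $\psi(t)=0$ for all small $t>0$, or $C^{-1}t^{2^k}\le\psi(t)\le Ct^{2^k}$ for an integer $k$ with $1\le k\le M$.*
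3. *If the line leaves a frozen phase continuously, then $k\le M-1$.*

Below, $C$ denotes positive constants that may depend on the gas, $K$ and $v$.

### 3.1. Normal form

If $x_m$ or $y_m$ vanishes identically on $P$, species $m$ contributes no entropy. Call the other species *active*. In the rest of section 3, the index $m$ runs over active species. A relative interior point of $P$ has $x_m,y_m>0$ for all of them.

The function $h$ is concave and homogeneous of degree one. Pick $x^0\in F$. By the previous remark, the subdifferential sum and chain rules apply [15, theorems 23.8 and 23.9]. They give supergradients $(a_m,b_m)$ of $h$ at $(x_m^0,y_m^0)$ such that $x^0$ maximizes

$$
\sum_m(a_mx_m+b_my_m)-K\cdot x
$$

on $P$. By homogeneity, $a_mx+b_my\ge h(x,y)$ on the quadrant, with equality at $(x^0_m,y^0_m)$. The maximum is therefore $p(K)$. Moreover,

$$
\theta_m:=-\ln(e^{-a_m}+e^{-b_m})=\min_{x+y=1}\,[a_mx+b_my-h(x,y)]\ge0 .
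$$

Set

$$
\pi_m=e^{\theta_m-a_m}\in(0,1),\quad \gamma_m=\pi_m(1-\pi_m),\quad
\rho_m=x_m+y_m,\quad Q_m=x_m-\pi_m\rho_m .
$$

Let $B_m(\xi)$ be the relative entropy of a coin with bias $\pi_m+\xi$ with respect to one with bias $\pi_m$. Substitution gives

$$
a_mx_m+b_my_m-h(x_m,y_m)=\theta_m\rho_m+\rho_mB_m(Q_m/\rho_m).
$$

Collecting the affine terms, we obtain

$$
\Delta=\Lambda+\sum_m\rho_mB_m(Q_m/\rho_m), \tag{9}
$$

where $\Lambda$ is affine and nonnegative on $P$. A term with $\rho_m=0$ is zero. The standard estimates

$$
2\xi^2\le B_m(\xi)\le\frac{\xi^2}{\gamma_m},\qquad B_m(\xi)=\frac{\xi^2}{2\gamma_m}+O(|\xi|^3) \tag{10}
$$

hold, the first of them on the whole domain of $B_m$.

Let $P_0$ be the face of $P$ on which $\Lambda=0$. By (9), $F$ is the polytope in $P_0$ on which all $Q_m$ vanish. Put $G_0=\{x\in F:L(x)=0\}$.

### 3.2. Quadratic response

Write $L_\zeta=L-\sum_m\zeta_mQ_m$. Let $\Omega$ be the set of $\zeta$ for which $L_\zeta\le0$ at all vertices of $P_0$. This polyhedron is nonempty by linear programming duality, because $\max_FL=0$. Define

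$$
\Gamma(x,\zeta)=\tfrac12\sum_m\gamma_m\rho_m(x)\zeta_m^2,\qquad
c=\min_{\zeta\in\Omega}\,\max_{x\in G_0}\Gamma(x,\zeta). \tag{11}
$$

The inner maximum depends only on those $\zeta_m$ for which $\rho_m\not\equiv0$ on $G_0$, and it is coercive in them. Projections of polyhedra are closed, so the minimum is attained.

The function $\Gamma$ is affine in $x$ and convex in $\zeta$, and $G_0$ is compact. The minimax theorem therefore provides a saddle point $(x^*,\zeta^*)$. Write $\rho_m^*=\rho_m(x^*)$.

*Lower bound.* Since $\zeta^*$ minimizes $\Gamma(x^*,\cdot)$ on $\Omega$, there are multipliers $\mu_X\ge0$ with

$$
\gamma_m\rho_m^*\zeta_m^*=\sum_X\mu_XQ_m(X).
$$

Here $X$ runs over the vertices of $P_0$ with $L_{\zeta^*}(X)=0$. For small $t$, the point $x=x^*+t\sum_X\mu_X(X-x^*)$ lies in $P_0$ and satisfies

$$
Q_m=t\gamma_m\rho_m^*\zeta_m^*,\qquad L=\sum_m\zeta_m^*Q_m=2ct .
$$

Species with $\rho_m^*=0$ have $Q_m=0$ and contribute nothing to (9). By (10), the others contribute $ct^2+O(t^3)$ in total. Hence $\psi(t)\ge ct^2-Ct^3$.

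*Upper bound.* Let $P_1$ be the face of $P_0$ on which $L_{\zeta^*}=0$. Its points with all $Q_m=0$ form $G_0$, where $\Gamma(x,\zeta^*)\le c$. Linear programming duality gives a vector $\zeta'$ with

$$
\Gamma(x,\zeta^*)-\sum_m\zeta_m'Q_m(x)\le c\qquad(x\in P_1).
$$

The Gibbs variational inequality reads

$$
B_m(\xi)\ge\eta\xi-\ln\!\big[\pi_me^{(1-\pi_m)\eta}+(1-\pi_m)e^{-\pi_m\eta}\big]
=\eta\xi-\tfrac12\gamma_m\eta^2+O(|\eta|^3).
$$

Use it with $\eta=t\zeta_m^*+t^2\zeta_m'$. Uniformly on $P$,

$$
tL-\Delta\le-\Lambda+tL_{\zeta^*}+t^2\Big[\Gamma(x,\zeta^*)-\sum_m\zeta'_mQ_m\Big]+Ct^3 .
$$

The right side is affine in $x$, so it suffices to examine the vertices of $P$. For small $t$ it is negative at vertices outside $P_0$, and also at vertices in $P_0\setminus P_1$. At vertices in $P_1$ it is at most $ct^2+Ct^3$. This proves part 1.

### 3.3. Hierarchy of species

Start from $I_{-1}=\emptyset$. For $j\ge0$ define

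$$
G_j=\{x\in P_0:\ L\ge0,\ Q_m=0\text{ for all }m\notin I_{j-1}\},\qquad
I_j=\{m:\ \rho_m\not\equiv0\text{ on }G_j\}. \tag{12}
$$

This agrees with the earlier definition of $G_0$. By induction both sequences increase. Once $I_j=I_{j-1}$, they remain constant.

Let $k$ be the first index for which $L\not\equiv0$ on $G_k$, if there is one. Then $k\ge1$ and $G_k\ne G_{k-1}$, so

$$
\emptyset\subsetneq I_0\subsetneq\dots\subsetneq I_{k-1}.
$$

In particular, $k\le|I_{k-1}|\le M$.

*Upper bound.* Only points $x\in P$ with $L(x)\ge0$ matter in (8). For such a point put $d_j=\operatorname{dist}(x,G_j)$, and set $d_{-1}=1$.

Hoffman's lemma [16] bounds the distance to a nonempty polyhedron by a constant times the violation of its defining constraints. Thus

$$
d_j\le C\Big[\Lambda+\sum_{m\notin I_{j-1}}|Q_m|\Big].
$$

By (9) and (10), $\Lambda\le\Delta$ and $Q_m^2\le\rho_m\Delta$. For $m\notin I_{j-1}$ we also have $\rho_m\le Cd_{j-1}$. This holds by boundedness if $j=0$, and because $\rho_m$ vanishes on $G_{j-1}$ if $j\ge1$. Therefore

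$$
d_j\le C\big[\Delta+\sqrt{\Delta\,d_{j-1}}\,\big]. \tag{13}
$$

Since $\Delta$ is bounded on $P$, induction gives $d_j\le C\Delta^{1-2^{-j-1}}$.

If $k$ exists, then $L$ vanishes on $G_{k-1}$, so $L\le Cd_{k-1}\le C\Delta^{1-2^{-k}}$. Maximizing $Ct\Delta^{1-2^{-k}}-\Delta$ over $\Delta\ge0$ gives $\psi(t)\le Ct^{2^k}$.

If $k$ does not exist, choose $j$ with $G_j=G_{j-1}$. Then (13) implies $d_j\le C\Delta$, so $L\le C\Delta$. Hence $\psi(t)=0$ for small $t>0$.

*Lower bound.* For $j<k$ choose $X_j$ in the relative interior of $G_j$, so that $\rho_m(X_j)>0$ for all $m\in I_j$. Choose $X_k\in G_k$ with $L(X_k)>0$. For small $\delta>0$ set

$$
x=\sum_{j=0}^k\mu_jX_j,\qquad \mu_j=\delta^{1-2^{-j}}\ \ (j\ge1),\qquad \mu_0=1-\sum_{j\ge1}\mu_j . \tag{14}
$$

At this point $\Lambda=0$ and $L=\mu_kL(X_k)$. Species outside $I_{k-1}$ have $Q_m=0$.

A species $m\in I_j\setminus I_{j-1}$ with $j<k$ has $Q_m(X_i)=0$ for all $i\le j$. Hence $|Q_m|\le C\mu_{j+1}$, while $\rho_m\ge\mu_j/C$. Its contribution to (9) is at most $C\mu_{j+1}^2/\mu_j\le C\delta$. It follows that

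$$
\psi(t)\ge tL(X_k)\,\delta^{1-2^{-k}}-C\delta .
$$

Taking $\delta=(t/C')^{2^k}$ with $C'$ large gives $\psi(t)\ge t^{2^k}/C$. This proves part 2.

### 3.4. Frozen phases

Suppose that $k=M$. Then all species are active and belong to $I_{k-1}$.

For $m\in I_j\setminus I_{j-1}$, the relations $Q_m(X_j)=0$ and $\rho_m(X_j)>0$ imply $x_m,y_m>0$ at $X_j$. The barycenter of $X_0,\dots,X_{k-1}$ is therefore an interior point of $P$.

Both $\Lambda$ and $L$ vanish at that point. Since $\Lambda\ge0$ on $P$, it vanishes identically. Since $L$ is not constant, some $X'\in P$ has $L(X')<0$.

Replace $X_k$ by $X'$ in (14). The estimate $\Delta\le C\delta$ is unaffected, because no species lies outside $I_{k-1}$. Now $L=-|L(X')|\delta^{1-2^{-k}}$, and (8) gives $\psi(t)>0$ for all small $t<0$. That side is therefore not frozen, which proves part 3.

## 4. Statistical mechanics

When the maximum in (2) lies in the interior of $P$, the stationarity conditions are Wu's equations [2] for $w_m=y_m/x_m$, as used in [3]. The following chains have a phase in which the maximum lies on the boundary. In that phase the hosts and their slots both have zero density.

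### 4.1. Particles generated from $|\!\downarrow\downarrow\cdots\rangle_1$

Fix $k\ge1$ and use the slot types $0,1,\dots,k$.

- Type 0 is filled by the default $\downarrow$, or by a host $\uparrow\uparrow$ that opens one slot of type $k$.
- Type $j\ge1$ is filled by the default $\downarrow$, which opens one slot of type $j-1$ (none if $j=1$), or by a particle $\uparrow$ that opens two slots of type $j$.

The host has energy $-\epsilon<0$. All other motifs have zero energy. Section 2.1 gives the specifications in table 1. Unlike the tags and hybrids of [3], species $1,\dots,k$ have $g_{mm}=-1$, so each of these particles creates room for more of its kind.

**Table 1.** Specifications of $M=k+1$ species with $n_{\rm pv}=1$. Each motif is shown with the default filling that it adds.

| $m$ | motif | $\epsilon_m$ | $\bar A_m$ | $\alpha_m$ | $g_{mm'}$ |
|---|---|---|---|---|---|
| $1,\dots,k$ | $\uparrow\downarrow^m$ | $0$ | $0$ | $m+1$ | $-1$ if $m'\ge m$, otherwise $0$ |
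| $k+1$ (host) | $\uparrow\uparrow\downarrow^k$ | $-\epsilon$ | $1$ | $k+1$ | $m'+1$ |

**Theorem 3.** *Let $\tau=\epsilon/k_BT-\ln2$. For the gas of table 1,*

$$
p=\ln2\quad(\tau\le0),\qquad p=\ln2+\tfrac12\tau^{2^k}[1+o(1)]\quad(\tau\to0^+). \tag{15}
$$

*The least number of species for which a finite gas can leave a frozen phase with order $2^k$ is exactly $k+1$.*

To prove (15), let $z$ mark sites. The fillings of type $j$ have the generating function

$$
u_j=z(u_{j-1}+u_j^2),\qquad u_0=1,
$$

so that $u_j=\big[1-\sqrt{1-4z^2u_{j-1}}\,\big]/2z$. Ladders of critical quadratic equations like this one are a familiar device [14,17].

By induction, each $u_j$ converges at $z=\frac12$, where it equals 1. Its radius of convergence is exactly $\frac12$, since it dominates $z^{j-1}u_1$ coefficient by coefficient.

Linear sequences of blocks are generated by $[1-z-2e^\tau z^2u_k]^{-1}$. Rings and linear sequences differ in number by a factor between 1 and $N$. By theorem 1, $e^{-p}$ is therefore the radius of convergence of this function.

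For $\tau\le0$ the denominator is positive on $[0,\frac12)$, so $p=\ln2$. For $\tau>0$ it has a unique zero in $(0,\frac12)$. Put $\delta=1-2z$ and $\delta_j=1-2zu_j$. Then

$$
\delta_0=\delta,\qquad \delta_j^2=\delta+\delta_{j-1}-\delta\,\delta_{j-1},
$$

which gives $\delta_k\sim(2\delta)^{1/2^k}$ as $\delta\to0$. The zero of the denominator satisfies

$$
e^\tau(1-\delta_k)=\frac{1+\delta}{1-\delta}.
$$

Thus $\tau\sim\delta_k$ and $\delta\sim\frac12\tau^{2^k}$. Since $p=\ln2-\ln(1-\delta)$, equation (15) follows. Part 3 of theorem 2 shows that $k$ or fewer species cannot suffice.

The transition occurs at $k_BT_c=\epsilon/\ln2$. For $k=1$ it is a second-order unbinding transition described by only two species.

### 4.2. Specific heat

**Corollary.** *The specific heat of a finite gas is defined at all but finitely many temperatures. On each side of any $T_0>0$ it has the form $C_\pm+O(|T-T_0|)$ with finite $C_\pm$.*

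By (2), the function $t\mapsto p(K+tv)$ is definable in the real field with exponentiation, which is o-minimal [18]. A definable function of one variable is twice continuously differentiable outside a finite set. It also has one-sided limits in $[-\infty,\infty]$ at every point [19].

In particular, $(\psi''-2c)/6t$ has a limit as $t\to0^+$. By l'Hôpital's rule, $(\psi-ct^2)/t^3$ has the same limit, which is finite by theorem 2. Hence $\psi''=2c+O(t)$.

With $\beta=1/k_BT$, the specific heat is $k_B\beta^2\,d^2p/d\beta^2$. Taking $v=\pm(\epsilon_1,\dots,\epsilon_M)$ proves the corollary.

No finite gas can therefore reproduce the following free energies near their transition points.

- The square-lattice Ising model, whose specific heat diverges logarithmically [20].
- The hard-hexagon model, whose free energy has a singular term $|t|^{5/3}$ [21].
- A Poland–Scheraga model with loop exponent $1<\vartheta<2$, unless $\vartheta=1+2^{-k}$ for some integer $k$. Such a model leaves its frozen phase with order $1/(\vartheta-1)$ [22].

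The first two exclusions persist if the particle and pseudo-vacuum energies are allowed to be twice continuously differentiable functions of the control parameter. In that case the scaled energies are $K+tv+O(t^2)$. Since $P$ is bounded, $p$ is Lipschitz, so the free energy still departs from its tangent by $O(t^2)$.

## 5. Transitions from structures

Statistically interacting particles do not require short-range couplings. Finitely many species describe every chain (3), and their ability to nest produces phase transitions at nonzero temperature.

The linearity of the generalized Pauli principle also limits these transitions. Each step of the hierarchy (12) doubles the order and uses up at least one species. One further species is needed to freeze the opposite side. A divergent specific heat is never possible. An exact extension of the program of [3] to the critical square-lattice Ising model must therefore leave the class of finite gases, for example by admitting infinitely many species.

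Some questions remain open. The construction of section 2.4 is not designed to minimize $M$ for a given Hamiltonian. Theorem 2 does not classify terms beyond $t^2$ when $c>0$, so weak transitions between two unfrozen phases are only partly constrained. We also do not know whether every finite gas with rational specifications has the free energy of a motif system.
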